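\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{centernot}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}

\newcommand{\s}[1]{\textup{\textsf{#1}}}
\newcommand{\twoalphalex}{\langle {}^\alpha 2,<_{\operatorname{lex}}\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Sm}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HS}{\s{HS}}
\newcommand{\GL}{\s{GL}}
\newcommand{\DC}{\s{DC}}
\newcommand{\Ord}{\textnormal{Ord}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\earrow}{\xrightarrow{\,\mathrm{e}\,}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
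\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{q}{Question}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\title[Structural Ramsey Theory with Arbitrary Exponents]{The Structural Ramsey Theorem\\ with Arbitrary Infinite Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02; Secondary 03E25, 03E35, 05D10, 06A05}
\keywords{Partition relations, linear orders, Ramsey classes, symmetric extensions, Dependent Choice}

\begin{document}
\maketitle

We show that Ramsey's theorem can hold for all linear orders at once, with no restriction on the exponent, on the homogeneous set or on the set of colours. More generally, we build a model of $\s{ZF}+\DC$ in which a universal class of structures with joint embedding is Ramsey exactly when it meets two conditions that \s{ZF} proves to be necessary. No large cardinals are used.

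\section{Introduction}\label{introduction:section}

\subsection{Background and main results}\label{background:subsection}

Erd\H{o}s and Rado \cite{erdosrado} showed that, under the Axiom of Choice, Ramsey's theorem has no version with an infinite exponent. In \s{ZF} such \emph{infinite-exponent partition relations} (IEPRs) may hold. On ordinals they are tied to large cardinals: by a theorem of Kleinberg \cite{kleinberg}, an uncountable $\kappa$ with $\kappa\to(\kappa)^{\omega+\omega}$ is measurable.

Gardiner \cite{ieprsonr} began the study of IEPRs on general linear orders with the real line, and Gardiner, Schilhan and Weinert \cite{higheranalogues} continued it with the orders $\twoalphalex$. These orders admit few exponents. If $\tau$ is countable and is not a finite sum of ordinals and reverse ordinals, then \s{ZF} refutes $\twoalphalex\to(\tau)^\tau$ for every $\alpha$. Problem 5 of \cite{higheranalogues} asks which relations $L\to(\sigma)^\tau_\chi$ can hold on the remaining linear orders. The strongest positive result known to us is due to Gardiner and Schilhan \cite{structural}: consistently, one order $L$ satisfies the two-colour relation $L\to(\tau)^\tau$ for all countable $\tau$, and the same is true for graphs.

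Our first theorem says that every relation can hold, and that all of them can hold together. The notation is explained in \S\ref{terminology:subsection}.

\begin{thm}\label{orders:thm}
If \s{ZF} is consistent, then so is $\s{ZF}+\DC$ together with the following statement. For every order type $\sigma$ and every set $\chi$, there is a linear order $L$ which embeds $\sigma$ and satisfies
\[L\to(L)^\tau_\chi\quad\text{for all }\tau\le\sigma.\]
\end{thm}

In particular $L\to(\sigma)^\tau_\chi$. Here $\sigma$ and $\chi$ range over the whole model. They need not be well-orderable, and $\sigma$ may itself be the type of one of the witnesses $L$. No symmetric extension of a \s{ZFC} model by a set forcing has this property (Proposition \ref{svc:prop}).

The same question can be asked of any class $\K$ of structures. Call $\K$ \emph{Ramsey} if, for all $A,B\in\K$ and every set $\chi$, there is $C\in\K$ such that every $\chi$-colouring of the embeddings of $A$ into $C$ is constant within some copy of $B$. For finite structures and finitely many colours this is the subject of structural Ramsey theory, whose basic result is the theorem of Ne\v{s}et\v{r}il--R\"odl \cite{nesetrilrodl} and Abramson--Harrington \cite{abramsonharrington}. For infinite $B$ and finite $A$, consistency results with Choice are known in both directions \cite{hajnalkomjath,shelah}. With $A$, $B$ and $\chi$ all arbitrary, we obtain a complete classification.

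\begin{thm}\label{classes:thm}
If \s{ZF} is consistent, then so is $\s{ZF}+\DC$ together with the following scheme. A universal class with the joint embedding property is Ramsey if and only if it has the amalgamation property and the invariant joint embedding property.
\end{thm}

The forward implication is provable in \s{ZF} (Proposition \ref{necessary:prop}), so no weaker condition could serve in any model. Both theorems come from a single construction.

\begin{restatable}{thm}{mainmodel}\label{model:thm}
Let $V$ be a countable transitive model of \s{ZFC} and let $\mu$ be an uncountable regular cardinal of $V$. There is a transitive model $N\supseteq V$ of $\s{ZF}+\DC_{<\mu}$, with the same ordinals and with no new sequences of elements of $V$ of length $<\mu$, such that in $N$:
\begin{enumerate}
\item the statements in Theorems \ref{orders:thm} and \ref{classes:thm} hold;
\item every non-empty set is a surjective image of ${}^\alpha2$ for some ordinal $\alpha$.
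\end{enumerate}
\end{restatable}

Taking $\mu$ large preserves any given rank initial segment of $V$. Clause (2) implies the Kinna--Wagner principle $\s{KWP}_2$, whereas by \cite{structural} the single relation $L\to(\eta)^\eta$ already refutes $\s{KWP}_1$.

\begin{restatable}{cor}{examples}\label{examples:cor}
In $N$, each of the following classes is Ramsey:
\begin{enumerate}
\item the structures in a given relational language which omit a given set of finite irreducible structures, with or without an added linear order; in particular sets, linear orders, graphs, $K_n$-free graphs and hypergraphs;
\item partial orders;
\item metric spaces of diameter at most $1$;
\item groups, modules over a given ring, and non-trivial Boolean algebras.
\end{enumerate}
\end{restatable}

The proof goes through one principle, $\GL_\mu$, which supplies homogeneous structures all of whose colourings have supports. We derive the partition relations from it in \S\S\ref{classes:section}--\ref{orders:section} and prove it consistent in \S\S\ref{iteration:section}--\ref{limits:section}.

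Finding a homogeneous set by moving away from a support is the method of \cite{structural}. Class-length constructions which add symmetric objects at ever higher ranks go back to Morris \cite{morris}, and were made into a general method by Karagila \cite{iterating,failures} using finite supports. Using larger supports to retain Dependent Choice is in the spirit of Pincus \cite{pincus}; see also \cite{preservingdc,karagilaschilhan}. We do not appeal to any general theory of symmetric iterations. Our iteration is arranged so that all of its symmetries are permutations in the ground model, and we verify the axioms directly.

\subsection{Terminology and notation}\label{terminology:subsection}

We work in \s{ZF} unless we say otherwise, and $\mu$ is always an uncountable regular cardinal. The letters $\sigma,\tau$ denote order types, $\tau\le\sigma$ means that $\tau$ embeds in $\sigma$, and $\eta$ is the type of the rationals. The principle $\DC_{<\mu}$ is Dependent Choice for all lengths $<\mu$.

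Languages are finitary and of any size. They may have finitely many sorts, and sorts may be empty. We write $\Emb(A,B)$ for the set of embeddings of $A$ into $B$, and $[B]^A$ for the set of substructures of $B$ isomorphic to $A$. Composition of maps is written as juxtaposition.

The relation $C\to(B)^A_\chi$ says that for every $F:[C]^A\to\chi$ there is $H\in[C]^B$ such that $F$ is constant on $[H]^A$. The subscript is omitted when $\chi=2$, and linear orders may be replaced by their types. The relation
\[C\earrow(B)^A_\chi\]
says that for every $F:\Emb(A,C)\to\chi$ there is $h\in\Emb(B,C)$ such that $F$ is constant on $\{hf:f\in\Emb(A,B)\}$. It implies $C\to(B)^A_\chi$, as an embedding can be coloured by the colour of its range. Thus $\K$ is \emph{Ramsey} if for all $A,B\in\K$ and all $\chi$ there is $C\in\K$ with $C\earrow(B)^A_\chi$.

Let $S$ be a substructure of $D$. Two embeddings $u,u':A\to D$ have the \emph{same type over $S$} if they satisfy the same quantifier-free formulas with parameters from $S$. Equivalently, the substructure generated by $S\cup\ran u$ has an embedding $\phi$ into $D$ which fixes $S$ pointwise and satisfies $\phi u=u'$.

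A \emph{universal class} is a class of structures in a fixed language, definable with parameters, which is closed under isomorphisms, substructures and directed unions. We consider the following properties of a set or class $\K$ of structures.
\begin{itemize}
\item \emph{Joint embedding} (JEP): any two members of $\K$ embed in a third.
\item \emph{Amalgamation} (AP): given embeddings $f_i:A\to B_i$ in $\K$ for $i<2$, there are $D\in\K$ and embeddings $k_i:B_i\to D$ with $k_0f_0=k_1f_1$.
\item \emph{Invariant joint embedding} (IJEP): given $A,B,S\in\K$, there are $D\in\K$ and embeddings $s:S\to D$ and $b:B\to D$ such that the maps $bf$, for $f\in\Emb(A,B)$, all have the same type over $\ran s$.
\end{itemize}
For finite structures, the last condition appears in Nguyen Van Th\'e's study of fixed points in the Roelcke compactification \cite{nvt}. It does not follow from the other two. For equivalence relations with at most two classes it fails when $A$ and $S$ are points and $B$ is a pair of inequivalent points.

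\subsection{Useful definitions and observations}\label{definitions:subsection}

Let $\K$ be a set of structures. A \emph{$\K$-diagram} consists of a directed partial order $\langle I,\preceq\rangle$, possibly empty, structures $A_i\in\K$ for $i\in I$, and embeddings $f_{ij}:A_i\to A_j$ for $i\preceq j$, with $f_{ii}=\id$ and $f_{jk}f_{ij}=f_{ik}$. The diagram is \emph{bounded} if $I\in[\mu]^{<\mu}$. A \emph{cocone} over it consists of a \emph{vertex} $T\in\K$ and embeddings $h_i:A_i\to T$ with $h_jf_{ij}=h_i$ whenever $i\preceq j$.

\begin{defn}\label{family:defn}
A \emph{$\mu$-family} is a non-empty set $\K$ of structures in one language which is closed under substructures, has JEP and AP, and contains an isomorphic copy of the direct limit of every non-empty bounded $\K$-diagram.
\end{defn}

\begin{obs}\label{cocones:obs}
Let $\K$ be a $\mu$-family. Every bounded $\K$-diagram has a cocone. For any two cocones $\langle T,h_i\rangle$ and $\langle T',h_i'\rangle$ over it, there are embeddings $k,k'$ of $T,T'$ into a member of $\K$ with $kh_i=k'h_i'$ for all $i$.
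\end{obs}
\begin{proof}
For the empty diagram use JEP. Otherwise the direct limit gives a cocone through which all cocones factor, and we apply AP over it.
\end{proof}

\begin{obs}\label{reflection:obs}
Let $\K$ be a non-empty universal class with JEP and AP. There are arbitrarily large ordinals $\alpha$, each a limit of limit ordinals, such that $\K\cap V_\alpha$ is a $\mu$-family. If $\K$ has IJEP, we may also require that $\K\cap V_\alpha$ has IJEP.
\end{obs}
\begin{proof}
Start from any $\alpha_0>\mu$ with $\K\cap V_{\alpha_0}\ne\emptyset$, and define a continuous increasing sequence $\langle\alpha_\beta:\beta\le\mu\rangle$. Let $\alpha_{\beta+1}$ be the least limit ordinal above $\alpha_\beta$ such that every instance of the relevant properties with data in $V_{\alpha_\beta}$ has a witness in $V_{\alpha_{\beta+1}}$. Put $\alpha=\alpha_\mu$. As $\mu$ is regular, a bounded diagram of members of $V_\alpha$ has rank $<\alpha$, and therefore so does its direct limit.
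\end{proof}

\begin{defn}\label{limit:defn}
Let $\K$ be a $\mu$-family and let $\chi$ be a set. A \emph{$\chi$-generic limit} of $\K$ is a structure $M$ together with a non-empty set $\Sm$ of substructures of $M$ satisfying the conditions below. An embedding into $M$ is called \emph{small} if its range is in $\Sm$.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $\Sm$ is directed under inclusion, is closed under substructures, and has union $M$. Each of its members is isomorphic to a member of $\K$.
\item If $S\in\Sm$, $B\in\K$ and $f\in\Emb(S,B)$, then there is a small $v:B\to M$ with $vf=\id_S$.
\item If $A\in\K$ and $F:\Emb(A,M)\to\chi$, then there is $S\in\Sm$, called a \emph{support} of $F$, such that $F(u)=F(u')$ whenever $u,u'$ are small and have the same type over $S$.
\end{enumerate}
The principle $\GL_\mu$ states that every $\mu$-family has a $\chi$-generic limit for every set $\chi$.
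\end{defn}

By JEP and (L2), every member of $\K$ has a small embedding into $M$. A member of $\Sm$ which includes a support of $F$ is again a support of $F$.

\section{Ramsey classes}\label{classes:section}

We first prove the half of Theorem \ref{classes:thm} which needs no hypothesis. The argument for AP is Ne\v{s}et\v{r}il's \cite{nesetril}.

\begin{prop}\label{necessary:prop}
A Ramsey class with JEP has AP and IJEP.
\end{prop}
\begin{proof}
Let $f_i:A\to B_i$ be embeddings in $\K$, for $i<2$. Choose $E\in\K$ with embeddings $e_i:B_i\to E$, and $C\in\K$ with $C\earrow(E)^A_2$. Give $u\in\Emb(A,C)$ colour $0$ if $u=vf_0$ for some $v\in\Emb(B_0,C)$, and colour $1$ otherwise. Let $h:E\to C$ be homogeneous. Since $he_0f_0$ has colour $0$, so does $he_1f_1$. Thus $he_1f_1=vf_0$ for some $v$, which is an amalgamation.

Now let $A,B,S\in\K$. Let $\chi$ consist of all sets of quantifier-free formulas with variables indexed by $A$ and parameters from $S$. Choose $C\in\K$ with $C\earrow(B)^A_\chi$, and $D\in\K$ with embeddings $s:S\to D$ and $c:C\to D$. Colour $u\in\Emb(A,C)$ by the set of formulas which $cu$ satisfies when the parameters are interpreted by $s$. If $h:B\to C$ is homogeneous, then $s$ and $b=ch$ witness IJEP.
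\end{proof}

\begin{prop}\label{sufficient:prop}
Assume $\GL_\mu$. Every universal class with AP and IJEP is Ramsey.
\end{prop}
\begin{proof}
Let $\K$ be such a class, let $A,B\in\K$, and let $\chi$ be a set. Note that IJEP implies JEP. By Observation \ref{reflection:obs}, there is a $\mu$-family $\K_0\subseteq\K$ which has IJEP and contains $A$ and $B$. Let $M$ be a $\chi$-generic limit of $\K_0$. By (L1) it is a directed union of members of $\K$, so $M\in\K$.

Let $F:\Emb(A,M)\to\chi$ have support $S$. Applying IJEP to a copy of $S$ in $\K_0$, we obtain $D\in\K_0$ and embeddings $s:S\to D$ and $b:B\to D$ such that all the maps $bf$ have the same type over $\ran s$. By (L2) there is a small $v:D\to M$ with $vs=\id_S$. The embeddings $vbf$, for $f\in\Emb(A,B)$, are small and have the same type over $S$, so they have the same colour. Hence $M\earrow(B)^A_\chi$.
\end{proof}

\section{Linear orders}\label{orders:section}

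Proposition \ref{sufficient:prop} gives orders with $L\to(\sigma)^\tau_\chi$. To obtain a homogeneous copy of the whole of $L$ we need self-embeddings which escape every support, so we make automorphisms part of the structure. The following lemma extends many partial maps simultaneously without using Choice.

\begin{lemma}\label{extension:lemma}
For every linear order $T$ there are a linear order $\hat T\supseteq T$ and a function $p\mapsto\hat p$ which extends each isomorphism between suborders of $T$ to an automorphism of $\hat T$.
\end{lemma}
\begin{proof}
Form $T^+$ by adding to $T$ a new point $\langle I,y\rangle$ for each initial segment $I\subseteq T$ and each $y\in T$. Place this point above $I$ and below $T\setminus I$. Let $\langle I,y\rangle<\langle J,z\rangle$ if $I\subsetneq J$, or if $I=J$ and $y<z$.

An isomorphism $p$ between suborders of $T$ extends to a map $p^+:T\to T^+$ as follows. For $y\notin\dom p$ put $p^+(y)=\langle I_y,y\rangle$, where
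\[I_y=\{z\in T: z\le p(x)\text{ for some }x\in\dom p\text{ with }x<y\}.\]
For $x\in\dom p$ we have $p(x)\in I_y$ if and only if $x<y$, and $I_y$ grows with $y$. So $p^+$ is order-preserving.

Put $T_0=T$, $T_{n+1}=T_n^+$ and $\hat T=\bigcup_nT_n$. Starting from $p_0=p$, and regarding $p_n$ as a partial map of $T_n$, let $p_{n+1}=p_n^+$ for even $n$ and $p_{n+1}=((p_n^{-1})^+)^{-1}$ for odd $n$. Then $\hat p=\bigcup_np_n$ is an automorphism of $\hat T$.
\end{proof}

Let $\A$ be the class of two-sorted structures $\langle P,X\rangle$ of the following kind. The sort $P$ is a linear order, and to each $x\in X$ are attached an automorphism $g_x$ of $P$ and a point $b_x\in P$ such that $g_x(y)=y$ for all $y\ge b_x$. The language consists of the order and the functions $\langle x,y\rangle\mapsto g_x(y)$, $\langle x,y\rangle\mapsto g_x^{-1}(y)$ and $x\mapsto b_x$. This is a universal class. We identify a linear order $P$ with $\langle P,\emptyset\rangle$.

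Suppose that for each $x\in X$ we are given an isomorphism $p_x$ between suborders of $T$ and a point $b_x\in\dom p_x$, such that $p_x$ fixes every $y\ge b_x$ in its domain. Let $g_x$ agree with $\hat p_x$ below $b_x$ and be the identity elsewhere. Since $\hat p_x(b_x)=b_x$, this is an automorphism of $\hat T$ extending $p_x$. We call the resulting structure $\langle\hat T,X\rangle\in\A$ the \emph{completion} of these data.

\begin{lemma}\label{disjoint:lemma}
If two members of $\A$ intersect in a common substructure, then both are substructures of a third. In particular $\A$ has AP and JEP.
\end{lemma}
\begin{proof}
Let $\langle P_0,X_0\rangle$ and $\langle P_1,X_1\rangle$ intersect in $\langle P,X\rangle$. Order $T=P_0\cup P_1$ as follows: points in different cuts of $P$ are ordered as those cuts are, and within one cut the points of $P_0$ precede those of $P_1$.

For $x\in X$, the two versions of $g_x$ agree on $P$ and map it onto itself, so their union $p_x$ is an automorphism of $T$. For $x\in X_i\setminus X$, let $p_x$ be the given automorphism of $P_i$. The completion $\langle\hat T,X_0\cup X_1\rangle$ is as required. For JEP, amalgamate over the empty structure.
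\end{proof}

\begin{prop}\label{orders:prop}
Assume $\GL_\mu$. For every order type $\sigma$ and every set $\chi$, there is a linear order $L$ which embeds $\sigma$ and satisfies $L\to(L)^\tau_\chi$ for all $\tau\le\sigma$.
\end{prop}
\begin{proof}
Let $B$ be an order of type $\sigma$. By Observation \ref{reflection:obs}, fix a $\mu$-family $\K=\A\cap V_\alpha$ containing $B$, where $\alpha$ is a limit of limit ordinals. The constructions above raise ranks by less than $\omega+\omega$, so they can be carried out inside $\K$. Fix $*\notin B$, and let $M=\langle P_M,X_M\rangle$ be a $(\chi\cup B\cup\{*\})$-generic limit of $\K$. Then $M\in\A$.

\begin{claim}\label{small:claim}
For $A\subseteq B$, every embedding $h:A\to P_M$ is small.
\end{claim}
\begin{claimproof}
Identify the points of $P_M$ with the embeddings of a one-point order, all of which are small. Colour $y\in P_M$ by $h^{-1}(y)$ if $y\in\ran h$, and by $*$ otherwise. Let $S$ be a support of this colouring. By (L1) it suffices to show that $\ran h\subseteq S$.

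Suppose that $y\in\ran h\setminus S$, and take $S'\in\Sm$ including $S\cup\{y\}$. By Lemma \ref{disjoint:lemma} there are $D\in\K$ and embeddings $k,k':S'\to D$ which agree on $S$ and have $k(y)\ne k'(y)$. By (L2), take $v:D\to M$ with $vk=\id_{S'}$. Then $vk'(y)$ differs from $y$ but has the same type over $S$. This is impossible, since no other point has the colour of $y$.
\end{claimproof}

Embed $1+B$ into $P_M$, let $a$ be the image of its least point, and put
\[L=\{y\in P_M:y>a\}.\]
Then $L$ embeds $\sigma$. Let $A\subseteq B$ have type $\tau$, and let $F:[L]^\tau\to\chi$. Colour $h\in\Emb(A,M)$ by $F(\ran h)$ if $\ran h\subseteq L$, and by $*$ otherwise. Let $S=\langle P,X\rangle$ be a support of this colouring with $a\in P$.

\begin{claim}
There is $x^*\in X_M$ such that $g_{x^*}(a)$ lies above every point of $P$.
\end{claim}
\begin{claimproof}
Let $T$ consist of $P$ followed by two new points $y<z$. For $x\in X$ let $p_x=g_x\res P$. Add a new element $x^*$, with $p_{x^*}(a)=y$, $p_{x^*}(z)=z$ and $b_{x^*}=z$. The completion of these data extends $S$ and is isomorphic to a member of $\K$. By (L2) it embeds into $M$ over $S$.
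\end{claimproof}

Put $H=g_{x^*}[L]=\{y\in P_M:y>g_{x^*}(a)\}$, a copy of $L$ inside $L$. Every point of $H$ lies above $P$, and is therefore fixed by $g_x$ for all $x\in X$. So for any embedding $h:A\to H$, the substructure generated by $S\cup\ran h$ consists of $S$ followed by $\ran h$, with $X$ acting trivially on $\ran h$. It follows that all embeddings $A\to H$ have the same type over $S$. They are small by Claim \ref{small:claim}, so $F$ is constant on $[H]^\tau$.
\end{proof}

\section{A class-length symmetric iteration}\label{iteration:section}

We now build the model. At stage $\xi$ we add a generic diagram for each $\mu$-family of rank $<\xi$ in the model constructed so far. The indices of these diagrams are represented by Cohen subsets of a large cardinal $\kappa_\xi$, so that no sets of small rank are added.

We begin with the approximations to the diagrams. In the next definition and lemma we work in $\s{ZF}+\DC_{<\mu}$, and $\mathscr F$ is a set of $\mu$-families.

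\begin{defn}\label{pattern:defn}
An \emph{$\mathscr F$-pattern} $q$ consists of a set $d(q)\in[\mu]^{<\mu}$ and a $\K$-diagram $q(\K)$ for each $\K\in\mathscr F$, such that the index sets of these diagrams are pairwise disjoint subsets of $d(q)$. It is \emph{blank} if all the diagrams are empty.

We write $q'\le q$ if $d(q')\supseteq d(q)$ and, for each $\K$, the indices of $q'(\K)$ which lie in $d(q)$ form a downward closed set on which $q'(\K)$ restricts to $q(\K)$.
\end{defn}

Elements of $d(q)$ may be left unused, so $d(q)$ can be enlarged freely. A cocone over $q(\K)$ gives an extension of $q$, by placing its vertex at a new greatest index. The union of a descending sequence of fewer than $\mu$ patterns is a pattern extending them all. Permutations of $\mu$ act on patterns by relabelling.

\begin{lemma}\label{patterns:lemma}
Suppose that $q_0,q_1\le q$ and $d(q_0)\cap d(q_1)=d(q)$. Let $z\subseteq\mu$ be disjoint from $d(q_0)\cup d(q_1)$ and of the same cardinality. Then $q_0$ and $q_1$ have a common extension $q^*$ with $d(q^*)=d(q_0)\cup d(q_1)\cup z$.

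Moreover, suppose that $q_0(\K)$ is non-empty, and that we are given cocones over $q_0(\K)$ and $q_1(\K)$ which have the same vertex and agree on $q(\K)$. Then $q^*(\K)$ can be taken to have a greatest index, at which it is given by these cocones.
\end{lemma}
\begin{proof}
At most $|z|$ families $\K$ have a non-empty diagram in $q_0$ or $q_1$. For each of them, Observation \ref{cocones:obs} yields cocones over $q_0(\K)$ and $q_1(\K)$ with a common vertex which agree on $q(\K)$: take any two cocones and amalgamate their restrictions to $q(\K)$. Choose such a pair for each $\K$, using the prescribed pair where there is one.

The indices of $q(\K)$ are downward closed in both diagrams. Hence the union of the two orders is a partial order in which each of them is downward closed. Add a greatest index from $z$, a different one for each $\K$, and place the common vertex there.
\end{proof}

Now fix $V$ and $\mu$ as in Theorem \ref{model:thm}, and work in $V$. We use the basic facts about symmetric extensions by set forcing, namely that they satisfy \s{ZF} and obey the Symmetry Lemma \cite[Chapters 14 and 15]{jech}.

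For $E\subseteq\Ord\times\mu$, write $E_\xi=\{i:\langle\xi,i\rangle\in E\}$ for \emph{level} $\xi$ of $E$. Let $\G$ be the class of permutations $\pi$ of $\Ord\times\mu$ which have the form $\pi(\xi,i)=\langle\xi,\pi_\xi(i)\rangle$ and move fewer than $\mu$ points. Let $\fix(E)$ consist of those $\pi\in\G$ which fix $E$ pointwise.

We define by recursion posets $\PP_\xi$ with an action of $\G$, in which only the levels below $\xi$ matter. Given $\PP_\xi$, we introduce the following objects.
\begin{itemize}
\item A set $E$ \emph{supports} a name if every $\pi\in\fix(E)$ fixes the name. The class $\HS_\xi$ consists of the $\PP_\xi$-names which hereditarily have supports of size $<\mu$. These supports can be taken inside $\xi\times\mu$.
\item For a generic $G_\xi\subseteq\PP_\xi$, the model $N_\xi\subseteq V[G_\xi]$ is the symmetric extension given by $\HS_\xi$.
\item $\mathscr F_\xi$ is the set of all $\mu$-families of rank $<\xi$, and $\QQ_\xi$ is the poset of $\mathscr F_\xi$-patterns, both \emph{as computed in $N_\xi$}.
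\item $\kappa_\xi$ is the least regular cardinal greater than $\mu$, $|\PP_\xi|$ and all earlier $\kappa_\zeta$.
\end{itemize}
We write $\Vdash_\xi$ for the ordinary forcing relation of $\PP_\xi$.

\begin{defn}\label{forcing:defn}
A condition $p\in\PP_\delta$ consists of:
\begin{enumerate}[(a)]
\item a set $d^p\subseteq\delta\times\mu$ of size $<\mu$;
\item a \emph{Cohen part}, which assigns to each $\langle\xi,i\rangle\in d^p$ a sequence $c^p(\xi,i)\in{}^{<\kappa_\xi}2$;
\item for each $\xi<\delta$, a $\PP_\xi$-name $\dot q^p_\xi$ with $\Vdash_\xi$ ``$\dot q^p_\xi\in\dot\QQ_\xi$ and $d(\dot q^p_\xi)=d^p_\xi$''.
\end{enumerate}
We set $p'\le p$ if $d^{p'}\supseteq d^p$, if $c^{p'}(e)\supseteq c^p(e)$ for all $e\in d^p$, and if $p'\res\xi\Vdash_\xi\dot q^{p'}_\xi\le\dot q^p_\xi$ for all $\xi<\delta$. Here $p'\res\xi$ is the restriction of $p'$ to the levels below $\xi$.

For $\pi\in\G$, the condition $\pi p$ has $d^{\pi p}=\pi[d^p]$ and $c^{\pi p}=c^p\pi^{-1}$, and $\dot q^{\pi p}_\xi$ names the pattern $\pi(\dot q^p_\xi)$ relabelled by $\pi_\xi$.
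\end{defn}

As usual for iterations, names in (c) which are forced to be equal are identified, so that $\PP_\delta$ is a set. Levels with $d^p_\xi=\emptyset$ carry no information and are ignored. The names in (c) need not be symmetric, so the maximum principle applies to them. When we specify such a name only below some condition, it is understood to name the blank pattern elsewhere.

Since $\QQ_\xi$ is defined in $N_\xi$ from ordinals, $\Vdash_\xi\pi\dot\QQ_\xi=\dot\QQ_\xi$ for all $\pi\in\G$. By induction, $\G$ therefore acts on $\PP_\delta$ by automorphisms. If $t\in\PP_\xi$ extends $p\res\xi$, then replacing $p\res\xi$ by $t$ gives an extension of $p$. So $\PP_\xi$ is a complete subposet of $\PP_\delta$ for $\xi<\delta$, and $\HS_\xi\subseteq\HS_\delta$.

\begin{lemma}\label{closed:lemma}
Every descending sequence in $\PP_\delta$ of length $<\mu$ has a lower bound. The model $N_\delta$ is closed under sequences of length $<\mu$ in $V[G_\delta]$, and it satisfies $\DC_{<\mu}$.
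\end{lemma}
\begin{proof}
We use induction on $\delta$. Given a descending sequence, take the unions of the sets $d^p$ and of the Cohen parts. At level $\xi$, take a name for the union of the patterns if they are descending, and for the blank pattern otherwise. This union belongs to $N_\xi$ by the inductive hypothesis. By induction on the levels, the result is a lower bound.

It follows that any sequence in $V[G_\delta]$ of fewer than $\mu$ elements of $N_\delta$ is the interpretation of a sequence in $V$ of names from $\HS_\delta$. The union of their supports is a support for the sequence, so the sequence lies in $N_\delta$. Since $V[G_\delta]$ satisfies Choice, $N_\delta$ satisfies $\DC_{<\mu}$.
\end{proof}

Put $\PP=\bigcup_\xi\PP_\xi$ and $\HS=\bigcup_\xi\HS_\xi$. Let $G\subseteq\PP$ be a filter meeting every dense class definable over $V$, let $G_\xi=G\cap\PP_\xi$, and put
\[N=\bigcup_\xi N_\xi.\]
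We write $\Vdash$ for the forcing relation for $N$. An atomic formula about names in $\HS_\xi$ is forced by $p$ if $p\res\xi$ forces it in $\PP_\xi$. Other formulas are treated by the usual recursion, with quantifiers ranging over $\HS$. For each formula this relation is definable in $V$, and the usual induction on formulas gives the Truth Lemma and the Symmetry Lemma.

The next three lemmas contain all that we need to know about $\PP$.

\begin{lemma}\label{amalgamation:lemma}
Let $p,p'\le r$ and let $\delta$ be an ordinal. Suppose that for every $\xi\ge\delta$ we have $d^p_\xi\cap d^{p'}_\xi=d^r_\xi$, and that $c^p(\xi,i)$ and $c^{p'}(\xi,i)$ are comparable for all $i\in d^r_\xi$. Then every $t\in\PP_\delta$ which extends $p\res\delta$ and $p'\res\delta$ is the restriction of a common extension of $p$ and $p'$.
\end{lemma}
\begin{proof}
We build the extension $t^*$ by recursion on the levels $\xi\ge\delta$. Choose $z_\xi\subseteq\mu$ disjoint from $d^p_\xi\cup d^{p'}_\xi$ and of the same cardinality, and let $d^{t^*}_\xi=d^p_\xi\cup d^{p'}_\xi\cup z_\xi$. For the Cohen part take the union of the two given ones, with empty sequences on $z_\xi$.

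Inductively $t^*\res\xi$ extends $p\res\xi$ and $p'\res\xi$, so it forces $\dot q^p_\xi,\dot q^{p'}_\xi\le\dot q^r_\xi$. Let $\dot q^{t^*}_\xi$ name a common extension given by Lemma \ref{patterns:lemma} in $N_\xi$. As $\mu$ is regular, $|d^{t^*}|<\mu$.
\end{proof}

To meet the first hypothesis of this lemma, we move indices out of the way. Given $p,p'\le r$ and $\delta$, exchange the points of $d^{p'}\setminus d^r$ at levels $\ge\delta$ with fresh points. This gives
\begin{equation}\label{moving:eq}
\pi\in\fix\bigl(d^r\cup(\delta\times\mu)\bigr)\quad\text{such that}\quad d^p_\xi\cap d^{\pi p'}_\xi=d^r_\xi\text{ for all }\xi\ge\delta.
\end{equation}
We also need $\pi p'\le r$. This is not automatic, since the names occurring in $r$ may be moved by $\pi$. Call $r$ \emph{self-supporting} if $\pi r=r$ for all $\pi\in\fix(d^r)$.

\begin{lemma}\label{selfsupporting:lemma}
For every $p\in\PP$ and every $E\subseteq\Ord\times\mu$ of size $<\mu$, there is a self-supporting $r\le p$ with $E\subseteq d^r$.
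\end{lemma}
\begin{proof}
Take $p_0\le p$ with $E\subseteq d^{p_0}$. Given $p_n$, note that each $\dot q^{p_n}_\xi$ is forced to lie in $N_\xi$, and that fewer than $\mu$ levels have $d^{p_n}_\xi\ne\emptyset$. By Lemma \ref{closed:lemma} we can therefore find $p_{n+1}\le p_n$ and, for each such level, a name $\dot x_{n,\xi}\in\HS_\xi$ supported by $d^{p_{n+1}}$ with
\[p_{n+1}\res\xi\Vdash_\xi\dot q^{p_n}_\xi=\dot x_{n,\xi}.\]

Let $d^r$ and $c^r$ be the unions of the $d^{p_n}$ and of the $c^{p_n}$. If $d^r_\xi\ne\emptyset$, then $\dot x_{n,\xi}$ is defined for all large $n$. Let $\dot q^r_\xi$ name the union of the $\dot x_{n,\xi}$ if they form a descending sequence in $\dot\QQ_\xi$ whose union $q$ has $d(q)=d^r_\xi$, and the blank pattern on $d^r_\xi$ otherwise.

By induction on $\xi$, the condition $r\res\xi$ extends every $p_n\res\xi$, and so it forces that the first case applies. Hence $r\le p$. Any $\pi\in\fix(d^r)$ fixes all the names $\dot x_{n,\xi}$ and relabels nothing in $d^r$, so $\pi r=r$.
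\end{proof}

\begin{lemma}\label{restriction:lemma}
Let $r$ be self-supporting, and let $\dot x$ be a finite tuple of names in $\HS$ supported by $d^r\cup(\delta\times\mu)$. Suppose that $p\le r$ and $p\Vdash\varphi(\dot x)$. Let $p^-$ agree with $p$ below $\delta$, and agree with $r$ from $\delta$ on, except that $c^{p^-}(e)=c^p(e)$ for $e\in d^r$. Then $p^-\Vdash\varphi(\dot x)$.

In particular, if $\dot x$ is supported by $\delta\times\mu$ and $p\Vdash\varphi(\dot x)$, then $p\res\delta\Vdash\varphi(\dot x)$.
\end{lemma}
\begin{proof}
Suppose that some $p'\le p^-$ forces $\neg\varphi(\dot x)$, and take $\pi$ as in \eqref{moving:eq}. Then $\pi p'\le\pi r=r$, and $\pi p'\Vdash\neg\varphi(\dot x)$. Also $(\pi p')\res\delta=p'\res\delta\le p\res\delta$, and on $d^r$ the Cohen part of $\pi p'$ extends that of $p$. By Lemma \ref{amalgamation:lemma}, $p$ and $\pi p'$ are compatible, a contradiction. For the last assertion let $r$ be the empty condition.
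\end{proof}

\begin{prop}\label{zf:prop}
$N\models\s{ZF}+\DC_{<\mu}$.
\end{prop}
\begin{proof}
As $N$ is an increasing union of transitive models of \s{ZF}, it satisfies Extensionality, Foundation, Pairing, Union and Infinity. For the other axioms fix $X,w\in N$, with names $\dot X,\dot w\in\HS_\delta$. By increasing $\delta$, we may assume that $|\dom\dot X|<\kappa_\delta$.

\begin{claim}
Separation and Collection hold in $N$.
\end{claim}
\begin{claimproof}
The name
\[\{\langle t,\dot y\rangle: t\in\PP_\delta,\ \dot y\in\dom\dot X,\ t\Vdash\dot y\in\dot X\wedge\varphi(\dot y,\dot w)\}\]
is in $\HS_\delta$ by the Symmetry Lemma. By Lemma \ref{restriction:lemma}, it names the subset of $X$ defined by $\varphi$.

For Collection, consider the pairs $\langle t,\dot y\rangle\in\PP_\delta\times\dom\dot X$ for which there are $p\in\PP$ and $\dot z\in\HS$ with $p\res\delta=t$ and $p\Vdash\varphi(\dot y,\dot z,\dot w)$. By Collection in $V$, there is $\beta$ such that for each such pair we can find $\dot z$ in $\HS_\beta$ with name rank $<\beta$. The names of this kind form a $\G$-invariant set, and so give a name $\dot Z\in\HS$ with empty support which is forced to contain them all. By Lemma \ref{restriction:lemma}, each of our pairs satisfies
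\[t\Vdash\exists z\in\dot Z\ \varphi(\dot y,z,\dot w).\]
If $y\in X$ has a witness in $N$, then $y=\dot y^G$ for one of our pairs with $t\in G$. So $y$ has a witness in $\dot Z^G$.
\end{claimproof}

\begin{claim}
Every subset of $X$ in $N$ belongs to $N_\delta$.
\end{claim}
\begin{claimproof}
Let $\dot Y\in\HS$ name a subset $Y$ of $X$. Consider any self-supporting $r$ such that $d^r$ supports $\dot X$ and $\dot Y$, and put $E=d^r\setminus(\delta\times\mu)$. Let $\mathbb C$ be the poset of Cohen parts on $E$ which extend $c^r\res E$. Descending sequences in $\mathbb C$ of length $<\kappa_\delta$ have lower bounds. For $c\in\mathbb C$ and $t\in\PP_\delta$ with $t\le r\res\delta$, let $t*c$ be the condition which agrees with $t$ below $\delta$, and agrees with $r$ from $\delta$ on, except that its Cohen part on $E$ is $c$.

There are fewer than $\kappa_\delta$ pairs $\langle t,\dot y\rangle$ with $\dot y\in\dom\dot X$. Treating them one at a time, we find $c\in\mathbb C$ such that, for every pair,
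\begin{equation}\label{decided:eq}
t*c'\Vdash\dot y\in\dot Y\text{ for some }c'\le c\quad\Longrightarrow\quad t*c\Vdash\dot y\in\dot Y.
\end{equation}
By Lemma \ref{selfsupporting:lemma}, the conditions $r'=(r\res\delta)*c$ obtained in this way are dense, so we may assume that $r'\in G$. Put
\[\dot Z=\{\langle t,\dot y\rangle: t\in\PP_\delta,\ t\le r\res\delta,\ \dot y\in\dom\dot X,\ t*c\Vdash\dot y\in\dot Y\}.\]
For $\pi\in\fix(d^r)$ we have $\pi(t*c)=(\pi t)*c$, because $\pi r=r$. So $d^r$ supports $\dot Z$, and $\dot Z\in\HS_\delta$.

If $t\in G_\delta$ extends $r\res\delta$, then $t*c\in G$, since every common extension of $t$ and $r'$ extends $t*c$. Hence $\dot Z^G\subseteq Y$. Conversely, suppose that $\dot y\in\dom\dot X$ and that $p\in G$ extends $r'$ and forces $\dot y\in\dot Y$. By Lemma \ref{restriction:lemma}, this is also forced by $(p\res\delta)*(c^p\res E)$. By \eqref{decided:eq} we get $\langle p\res\delta,\dot y\rangle\in\dot Z$. Thus $Y=\dot Z^G\in N_\delta$.
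\end{claimproof}

The second claim gives Power Set. Finally, an instance of $\DC_{<\mu}$ is given by a set and a relation, which lie in some $N_\xi$. Its hypothesis passes down from $N$ to $N_\xi$, where it has a solution by Lemma \ref{closed:lemma}.
\end{proof}

For $e=\langle\xi,i\rangle$, let $\dot c_e$ be the canonical name for the Cohen sequence $c_e\in{}^{\kappa_\xi}2$ added at $e$. These sequences are forced to be pairwise distinct, and $\pi\dot c_e=\dot c_{\pi e}$, so $\dot c_e\in\HS_{\xi+1}$.

\begin{prop}\label{surjection:prop}
In $N$, every non-empty set is a surjective image of some ${}^\alpha2$.
\end{prop}
\begin{proof}
Let $\dot X\in\HS_\delta$, and enumerate $\dom\dot X$ in $V$ as $\langle\dot x_\beta:\beta<\gamma\rangle$. For each $\beta$, let $\vec e_\beta$ enumerate a support of $\dot x_\beta$ inside $\delta\times\mu$ in length $<\mu$. Let $\dot g$ be the canonical name for the set of all pairs
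\[\bigl\langle\langle\beta,\dot c_{\pi\vec e_\beta}\rangle,\ \pi\dot x_\beta\bigr\rangle\qquad(\beta<\gamma,\ \pi\in\G),\]
where $\dot c_{\vec e}$ names the sequence of the $c_e$ for $e$ in $\vec e$. Then $\dot g\in\HS_\delta$, with empty support.

It names a function. Indeed, if $\pi\vec e_\beta=\rho\vec e_\beta$ then $\pi\dot x_\beta=\rho\dot x_\beta$, and otherwise the two sequences of Cohen sequences are different. The range of this function includes $\dot X^G$. Its domain consists of pairs of an ordinal and a well-ordered sequence of binary sequences, so it injects into some ${}^\alpha2$.
\end{proof}

\section{Generic limits in the model}\label{limits:section}

\begin{prop}\label{gl:prop}
$N\models\GL_\mu$.
\end{prop}
\begin{proof}
By Lemma \ref{closed:lemma}, $\mu$ is still uncountable and regular in $N$. Let $\K$ be a $\mu$-family in $N$ and let $\chi\in N$. Choose a limit ordinal $\beta>\mu$ with $\K,\chi\in V_\beta^N$, and then $\xi>\beta$ with $V_\beta^N\in N_\xi$. The models $N$ and $N_\xi$ have the same $V_\beta$. So they have the same substructures of members of $\K$, the same embeddings between them, and the same bounded $\K$-diagrams. In particular $\K\in\mathscr F_\xi$.

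For $p\in G$ write $q^p=(\dot q^p_\xi)^{G_\xi}$. These patterns form a directed subset of $\QQ_\xi$ which meets every dense subset of $\QQ_\xi$ in $V[G_\xi]$. To see the latter, start with any $p$ and a name for an extension $\dot q$ of $\dot q^p_\xi$ in the dense set. By Lemma \ref{closed:lemma} we can strengthen $p\res\xi$ to decide $d(\dot q)$, and we can then place $\dot q$ at level $\xi$.

The union of the diagrams $q^p(\K)$, for $p\in G$, is therefore a non-empty $\K$-diagram $\langle A_i,f_{ij}\rangle$ indexed by a set $I\subseteq\mu$. Let $Q_\K$ be the diagram obtained from it by replacing each index $i$ by $c_{\xi,i}$.

\begin{claim}
The function $\K'\mapsto Q_{\K'}$, defined in this way for all $\K'\in\mathscr F_\xi$, is coded by a set $R\in N$ which has a name with empty support.
\end{claim}
\begin{claimproof}
Let $\dot R$ consist of the pairs $\langle p,\dot y\rangle$ of the following form. We have $p\in\PP_{\xi+1}$, and $\dot y$ is the canonical name for a triple $\langle\dot c_{\xi,i},\dot c_{\xi,j},\dot z\rangle$, where $\dot z\in\HS_\xi$ has name rank below a fixed, sufficiently large bound. Further, $p\res\xi$ forces that $\dot z=\langle\K',A_i,A_j,f_{ij}\rangle$ for some $\K'$ such that $i\preceq j$ in $\dot q^p_\xi(\K')$, with the structures and the map read from that diagram.

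A permutation $\pi$ relabels the pattern at level $\xi$ by $\pi_\xi$, and sends $\dot c_{\xi,i}$ to $\dot c_{\xi,\pi_\xi(i)}$. Hence $\pi\dot R=\dot R$, and $\dot R\in\HS_{\xi+1}$.
\end{claimproof}

In $N$, let $M$ be the direct limit of $Q_\K$, and let $u_i:A_i\to M$ be the canonical embedding at the index $c_{\xi,i}$. Let $\Sm$ consist of all substructures of the ranges of these embeddings. Then $\Sm\in N$, and (L1) holds. The map $u_i$ is defined from $\K$, $R$ and $c_{\xi,i}$, and in forcing statements $\dot u_i$ abbreviates this definition.

\begin{claim}
(L2) holds.
\end{claim}
\begin{claimproof}
Let $S\subseteq\ran u_i$ be in $\Sm$, let $B\in\K$, and let $f:S\to B$ be an embedding. Put $A=u_i^{-1}[S]$ and $f'=fu_i\res A$. Both belong to $N_\xi$, and $A\in\K$.

Let $q$ extend some $q^p$ in which $i$ is an index of $q^p(\K)$. Take a cocone $\langle T,h_l\rangle$ over $q(\K)$, amalgamate $h_i\res A$ with $f'$, and add the amalgam at a new greatest index. This shows that, by genericity, there are $j\succeq i$ in $I$ and $k:B\to A_j$ with $kf'=f_{ij}\res A$. Then $v=u_jk$ is small and $vf=\id_S$.
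\end{claimproof}

It remains to prove (L3). Let $A\in\K$, and let $F:\Emb(A,M)\to\chi$ be in $N$. Fix names $\dot F\in\HS$ and $\dot\K\in\HS_\xi$, and a self-supporting $r\in G$ such that $d^r$ supports both. By genericity there is $m\in I$ which lies above every index of $q^r(\K)$.

\begin{claim}
$S=\ran u_m$ is a support of $F$.
\end{claim}
\begin{claimproof}
Suppose that $u,u'$ are small and have the same type over $S$, but that they have different colours $x,x'$. Choose $j\succeq m$ and $g,g'\in\Emb(A,A_j)$ with $u=u_jg$ and $u'=u_jg'$. The objects $g,g',x,x'$ lie in $N_\xi$, so they have names in $\HS_\xi$. We can thus find $p\le r$ such that
\[p\Vdash\text{``$\dot F$ is a function, $\dot F(\dot u_j\dot g)=\dot x$, $\dot F(\dot u_j\dot g')=\dot x'$, and $\dot x\ne\dot x'$'',}\]
and such that $p\res\xi$ forces the following in $\PP_\xi$:
\begin{itemize}
\item $\dot\K\in\dot{\mathscr F}_\xi$, and $m\preceq j$ are indices of $\dot q^p_\xi(\dot\K)$;
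\item $m$ lies above every index of $\dot q^r_\xi(\dot\K)$;
\item $\dot g,\dot g'$ embed one member of $\dot\K$ into $A_j$, and have the same type over $\ran f_{mj}$.
\end{itemize}

Take $\pi$ as in \eqref{moving:eq}, with $\delta=\xi$ and with $p$ in both roles. Put $p'=\pi p$ and $j'=\pi_\xi(j)$. Then $p'\le r$ and $p'\res\xi=p\res\xi$, and $\dot q^{p'}_\xi$ is $\dot q^p_\xi$ relabelled by $\pi_\xi$. As $\pi$ fixes $\dot F$, $\dot R$ and all names in $\HS_\xi$,
\[p'\Vdash\dot F(\dot u_{j'}\dot g')=\dot x'.\]
We shall find a common extension of $p$ and $p'$ which forces $\dot u_j\dot g=\dot u_{j'}\dot g'$. It will then force $\dot x=\dot x'$, a contradiction.

Argue in $N_\xi$, for an arbitrary generic containing $p\res\xi$. Let $\langle T,h_i\rangle$ be a cocone over $q^p(\K)$. Let $D$ be the substructure of $A_j$ generated by $\ran f_{mj}\cup\ran g$, so that $D\in\K$. By the equality of types, there is an embedding $\phi:D\to A_j$ with $\phi f_{mj}=f_{mj}$ and $\phi g=g'$. Amalgamating $h_j\res D$ with $h_j\phi$, we obtain $T^*\in\K$ and embeddings $k,k':T\to T^*$ with $kh_j\res D=k'h_j\phi$. Composing with $g$ and with $f_{mj}$ gives
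\[kh_jg=k'h_jg'\qquad\text{and}\qquad kh_m=k'h_m.\]
By the second equation, $kh_i=k'h_i$ for every index $i$ of $q^r(\K)$, since $h_i=h_mf_{im}$.

Use $kh_i$ at the index $i$ of $q^p(\K)$, and $k'h_i$ at the index $\pi_\xi(i)$ of $q^{p'}(\K)$. These are cocones with vertex $T^*$ which agree on $q^r(\K)$. Let $z\in V$ be a set of fresh indices, fixed in advance, of the size needed in Lemma \ref{patterns:lemma}. That lemma gives a common extension $q^*$ of $q^p$ and $q^{p'}$, with $d(q^*)=d^p_\xi\cup d^{p'}_\xi\cup z$, in which the greatest index $n$ of $q^*(\K)$ satisfies
\[f_{jn}g=kh_jg=k'h_jg'=f_{j'n}g'.\]

Back in $V$, define $t\in\PP_{\xi+1}$ as follows. Below $\xi$ it is $p\res\xi$. At level $\xi$ it has a name for $q^*$, and the union of the Cohen parts of $p$ and $p'$, with empty sequences on $z$. These Cohen parts agree on $d^r$. Then $t$ extends $p\res(\xi+1)$ and $p'\res(\xi+1)$, and it forces $\dot u_j\dot g=\dot u_{j'}\dot g'$. By Lemma \ref{amalgamation:lemma}, with $\delta=\xi+1$, it extends to a common extension of $p$ and $p'$.
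\end{claimproof}

So $M$ and $\Sm$ form a $\chi$-generic limit of $\K$ in $N$.
\end{proof}

\section{Summary and further work}\label{summary:section}

\subsection{The main results}\label{mainresults:subsection}

We now put the pieces together.

\mainmodel*
\begin{proof}
By Propositions \ref{zf:prop} and \ref{gl:prop}, $N$ satisfies $\s{ZF}+\DC_{<\mu}+\GL_\mu$. By Lemma \ref{closed:lemma}, it has no new sequences of elements of $V$ of length $<\mu$. Clause (1) follows from Propositions \ref{necessary:prop}, \ref{sufficient:prop} and \ref{orders:prop}, and clause (2) is Proposition \ref{surjection:prop}.
\end{proof}

Since the forcing relation is definable, the countable model can be eliminated in the usual way. Taking $\mu=\omega_1$, we obtain Theorems \ref{orders:thm} and \ref{classes:thm}.

In the next statement, a non-empty relational structure is \emph{irreducible} if any two of its points occur together in a related tuple. Relation symbols have positive arity, and an added linear order is not counted as one of the relations.

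\examples*
\begin{proof}
These are universal classes, where metric spaces have one binary relation for each distance. We check AP and IJEP in \s{ZF}.

In (1), amalgamate by taking the union with no new related tuples. Every irreducible substructure then lies in one of the two factors. If there is an order, extend it as in Lemma \ref{disjoint:lemma}. For IJEP take the disjoint union, with $B$ above $S$ in the ordered case.

In (2), amalgamate by taking the transitive closure of the union, and use the disjoint union for IJEP.

In (3), to amalgamate over $A$, let the distance between points $y,z$ of the two factors be the infimum of $1$ and the numbers $d(y,a)+d(a,z)$ for $a\in A$. Then identify points at distance $0$. For IJEP, let all distances between $S$ and $B$ be $1$.

In (4), amalgamate by the pushout. For modules, the maps into the pushout are injective by direct calculation. For groups and Boolean algebras, a failure of injectivity would involve only finitely many elements and relations. It would therefore occur for finitely generated structures, which are countable, and for these the classical amalgamation theorems need no Choice. For IJEP use the direct product for groups and modules, and the free product for Boolean algebras.
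\end{proof}

\subsection{How much Choice survives}\label{choice:subsection}

The principle $\s{KWP}_n$ says that every set injects into $\mathcal P^n(\alpha)$ for some ordinal $\alpha$. Gardiner and Schilhan \cite{structural} proved that if $L\to(\eta)^\eta$, then $L$ does not inject into the power set of an ordinal. So $\s{KWP}_1$ fails in $N$. On the other hand, a surjection ${}^\alpha2\to X$ gives an injection $X\to\mathcal P({}^\alpha2)$, so $\s{KWP}_2$ holds in $N$. Thus their theorem cannot be improved to a failure of $\s{KWP}_2$, even if all the relations in Theorems \ref{orders:thm} and \ref{classes:thm} are assumed at once.

Blass's principle \s{SVC} says that there is a set $Z$ such that every non-empty set is a surjective image of $Z\times\alpha$ for some ordinal $\alpha$. It holds in every symmetric extension of a model of \s{ZFC} by a set forcing \cite{blass}. A variant of the argument of Erd\H{o}s and Rado shows that such models cannot witness Theorem \ref{orders:thm}.

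\begin{prop}\label{svc:prop}
If \s{SVC} holds, then there is a set $\chi$ such that $L\centernot\to(\omega)^\omega_\chi$ for every linear order $L$.
\end{prop}
\begin{proof}
Let $Z$ witness \s{SVC}, and put $\chi=\mathcal P(Z)\times2$. We may assume that $[L]^\omega\ne\emptyset$, so let $g:Z\times\alpha\to[L]^\omega$ be onto. For $X\in[L]^\omega$, let $\rho(X)$ be the least $\beta$ with $X\in g[Z\times\{\beta\}]$, and put
\[T(X)=\{z\in Z:g(z,\rho(X))=X\}.\]
Then $\rho(X)$ and $T(X)$ together determine $X$. Let $\varepsilon(X)=0$ if $\rho(X)\le\rho(Y)$ for all $Y\in[X]^\omega$, and $\varepsilon(X)=1$ otherwise. Colour $X$ by $\langle T(X),\varepsilon(X)\rangle$.

Suppose that $H$ is homogeneous. Then $\rho$ is injective on $[H]^\omega$. Considering a member of $[H]^\omega$ which minimises $\rho$, we see that $\varepsilon$ is constantly $0$ there. Hence a chain $X_0\subsetneq X_1\subsetneq\cdots$ in $[H]^\omega$ gives $\rho(X_0)>\rho(X_1)>\cdots$, which is impossible.
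\end{proof}

\subsection{Open questions}\label{questions:subsection}

In Theorem \ref{orders:thm} the exponent is bounded by $\sigma$, which is chosen before $L$. The analogue of the strong partition property would take $L$ itself as the exponent.

\begin{q}
Is it consistent with \s{ZF} that some non-empty linear order $L$ with $L+L\le L$ satisfies $L\to(L)^L$?
\end{q}

By Theorem \ref{classes:thm}, the next question is one about amalgamating infinite structures without a compactness theorem.

\begin{q}
Let $\K_0$ be a hereditary class of finite structures in a finite relational language, with JEP and the finite Ramsey property for embeddings. In $N$, is the class of all structures whose finite substructures lie in $\K_0$ Ramsey?
\end{q}

Finally, the reals are well-orderable in $N$, so $\omega\to(\omega)^\omega$ fails there.

\begin{q}
Is $\GL_{\omega_1}$ consistent with the Axiom of Determinacy?
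\end{q}

\end{document}
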